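\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{enumitem}
\usepackage[a4paper, top=3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{notation}{Terminology}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SN}{\mathbb{S}_N}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sln}{\mathfrak{sl}_N}
\newcommand{\SFoam}{\mathbb{S}\mathbf{Foam}_N}
\newcommand{\cSym}{\mathbf{Sym}_N}
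\newcommand{\br}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Kom}{Kom}
\DeclareMathOperator{\Cube}{Cube}
\DeclareMathOperator{\id}{id}

\title[Invariance of $\mathfrak{sl}_N$-homology for periodic links]
{A short proof of invariance of $\mathfrak{sl}_N$-homology for periodic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Borodzik, Politarczyk and Yozgyur proved that the Khovanov--Rozansky complex of an
$m$-periodic link has a $\Z_m$-action which, up to quasi-isomorphism, is invariant under
equivariant isotopy. We give a short proof of this theorem. One argument covers all
Reidemeister moves, all labels and all periods, and it needs no description of the
Reidemeister maps.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
A link $L\subset S^3$ is called \emph{$m$-periodic}, where $m\ge2$, if it is preserved by a
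rotation of order $m$ whose axis misses $L$. Such a link has a diagram $D$ preserved by the
rotation $R$ of the plane through $2\pi/m$. One expects $R$ to act on the link homology
computed from $D$, and the action to depend only on the periodic link.

For Khovanov homology, results of this kind are due to Chbili \cite{Chbili} and
Politarczyk \cite{Pol}. For the $\sln$-homology of Khovanov and Rozansky \cite{KR}, in its foam
version \cite{QR,RW,ETW}, this is the main theorem of Borodzik, Politarczyk and Yozgyur
\cite[Theorem 4.7]{BPY}. Their periodicity criterion rests on it.

The proof in \cite[Sections 2.6 and 4.4]{BPY}, which is the only one we know of, goes move by
move. The Reidemeister maps are written as explicit foams, and sign assignments are extended
one crossing at a time. The signs are then compared for the first move with $m=2$, for the first
move with general $m$, and for a second move with $m=2$. The other cases are treated by analogy.

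\subsection{Main results}
We reprove the theorem, for the same action and in full generality
(Theorem~\ref{thm:main}). Equivalent periodic diagrams have brackets related by a
$\Z_m$-equivariant chain map which is a homotopy equivalence of complexes of foams.

The proof has two steps. First, the bracket is strictly functorial under diffeomorphisms of
the plane. This single statement gives the action, its order, its independence of the sign
assignment, and its invariance under planar isotopy. Second, if $D$ is assembled from $m$ copies
of a tangle $T$, then the generator of $\Z_m$ acts as the cyclic permutation of the $m$-th tensor
power of $\br{T}$, with the usual Koszul sign. It therefore commutes with the $m$-th tensor power
of \emph{any} chain map $\br{T}\to\br{T'}$. We apply this to an ordinary Reidemeister
equivalence. Apart from the construction of the theory, the existence of such an equivalence
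(Theorem~\ref{thm:local}) is the only input, and it is an input of \cite{BPY} as well.

The use of tensor powers is Politarczyk's idea. In \cite[Proposition 2.4 and Theorem 2.9]{Pol}
he applies it to Khovanov homology, within the planar algebra framework of Bar-Natan \cite{BN}.
There the action is defined from a chosen decomposition into tangles, by means of an exterior
algebra on the set of crossings. Describing the signs by a normalized $0$-cochain is taken
from \cite[Proposition 4.1]{BPY}. Our contribution is the functorial formulation, together with
the observation (Lemma~\ref{lem:cyclic}) that, for a suitable order of the crossings, this cochain
is the Koszul sign, whatever the tangle and its labels are. As a result, the move-by-move analysis of signs,
singled out in \cite{BPY} as the main technical difficulty, is not needed.

\subsection{Structure of paper}
Section~\ref{sec:foams} fixes notation and states the non-equivariant facts that we use.
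The whole proof is in Section~\ref{sec:periodic}. No result of \cite{BPY} or \cite{Pol} is used
in it.

\begin{notation}
We fix $N\ge2$ and $m\ge2$. All diagrams are oriented, and their components are labelled by
integers from $1$ to $N$. The word `equivariant' always refers to $\Z_m$. The ring $\SN$ consists
of the symmetric polynomials in $N$ variables with coefficients in $\Bbbk$, where $\Bbbk=\Z$ or
$\Bbbk=\C$.
\end{notation}

\section{Webs, foams and categories}\label{sec:foams}
\subsection{Categories of foams}
We use webs in $\R^2$ and decorated foams in $\R^2\times[0,1]$, as in \cite{RW} and
\cite[Section 2]{ETW}. Robert and Wagner \cite{RW} evaluate each closed foam to an element of
$\SN$, which is an isotopy invariant. For a web $W$, let $\cF(W)$ be the $\SN$-module spanned by
the foams $\emptyset\to W$, modulo the combinations that evaluate to zero against every foam
$W\to\emptyset$. Foams act on these modules by composition. Thus $\cF$ is a functor, with values
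in the category $\cSym$ of finitely generated graded projective $\SN$-modules.

The objects of $\SFoam$ are formal finite direct sums of webs with shifts of the quantum grading.
Its morphisms are matrices of $\SN$-linear combinations of foams of the appropriate degree, modulo
the kernel of $\cF$. The following two properties are immediate from this definition.
\begin{enumerate}[label=(F-\arabic*)]
\item\label{F1} Foams that are isotopic rel boundary give the same morphism.
\item\label{F2} A morphism $E\colon W\to W'$ is determined by the elements $E\circ F\in\cF(W')$,
where $F$ ranges over the foams $\emptyset\to W$.
\end{enumerate}
We write $\Kom(\mathcal A)$ for the category of bounded cochain complexes in $\mathcal A$, and
$\Kom(\mathcal A)[\Z_m]$ for the category of such complexes with a $\Z_m$-action and equivariant
chain maps.

\subsection{The bracket of a diagram}
Consider a crossing $i$ of a diagram $D$, and let $c$ be the smaller of its two labels. Put
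$C_i=\{0,\dots,c\}$ if $i$ is positive and $C_i=\{-c,\dots,0\}$ if $i$ is negative. In
\cite[Definition 3.3]{ETW} the crossing is assigned a complex having one shifted web in each
homological degree in $C_i$. We will not need to know these webs or the differentials. They are
drawn in a model neighborhood of the crossing. We regard these neighborhoods as a part of the
diagram; another choice amounts to a planar isotopy.

Let $\Cube(D)=\prod_iC_i$. A vertex $I\in\Cube(D)$ determines a shifted web $D_I$, placed in
homological degree $|I|=\sum_iI(i)$. An \emph{edge} is a pair $(I,I')$, where $I'$ is obtained by
raising one coordinate of $I$ by one. The local differential at that crossing gives a foam
$\delta(I,I')\colon D_I\to D_{I'}$.

A \emph{sign assignment} is a function $s$ from the edges to $\F_2$, whose values around each
square add up to $1$. The \emph{bracket} $\br{D,s}\in\Kom(\SFoam)$, or briefly $\br{D}$, is the sum
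$\bigoplus_ID_I$ with the differential whose components are $(-1)^{s(I,I')}\delta(I,I')$. Each
order of the crossings gives a \emph{Koszul sign assignment}: $s(I,I')$ is the sum of the
coordinates of $I$ that precede the one being raised.

\subsection{Invariance of $\sln$-homology}
For a disk $B$ with labelled and oriented points on $\partial B$, there is a corresponding category
$\SFoam(B)$ of webs in $B$ ending at these points, and of foams in $B\times[0,1]$. A tangle diagram
$T\subset B$ has a bracket $\br{T}\in\Kom(\SFoam(B))$. We form it with the Koszul sign assignment
$s_T$ for some order of the crossings.

These categories admit planar composition \cite[Section 2]{ETW}. Namely, let $P$ be a crossingless
diagram in the complement of disjoint disks $B_1,\dots,B_m$. Inserting webs into $P$, and foams into
$P\times[0,1]$, is a functor
\[P\colon\SFoam(B_1)\times\dots\times\SFoam(B_m)\to\SFoam,\]
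linear in each variable. It extends to complexes in the manner of a tensor product; compare
\cite[Theorem 2]{BN}. The complex $P(A_1,\dots,A_m)$ is the sum of the objects
$P(A_1^{a_1},\dots,A_m^{a_m})$, placed in degree $a_1+\dots+a_m$, and on this summand the
differential is
\begin{equation}\label{eq:tensor}
\sum_{j=1}^m(-1)^{a_1+\dots+a_{j-1}}P(\id,\dots,\id,d,\id,\dots,\id),
\end{equation}
with $d$ in the $j$-th place. Chain maps $f_1,\dots,f_m$ induce a chain map $P(f_1,\dots,f_m)$,
with no signs.

\begin{theorem}[{\cite[Theorem 3.5]{ETW}}]\label{thm:local}
If tangle diagrams $T,T'\subset B$ differ by a Reidemeister move, then there is a chain homotopy
equivalence $\br{T}\to\br{T'}$ in $\Kom(\SFoam(B))$ preserving both gradings.
\end{theorem}
The exposition in \cite{ETW} is over $\C$. For integer coefficients see \cite[Section 1.6]{ETW} and
\cite[Proposition 4.10]{QR}, and compare \cite[Theorem 2.14]{Wang}.

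\section{$\sln$-homology for periodic links}\label{sec:periodic}
Let $R$ be the rotation of $\R^2$ through $2\pi/m$ about the origin. A diagram is
\emph{$m$-periodic} if it misses the origin and is preserved by $R$, together with its orientation,
labels and model neighborhoods. An \emph{equivariant Reidemeister move} is a Reidemeister move in a
disk $B_0$, performed together with its rotated copies in $RB_0,\dots,R^{m-1}B_0$; these $m$ disks
are required to be disjoint. Two $m$-periodic diagrams are \emph{$\Z_m$-equivalent} if they are
connected by such moves and by planar isotopies commuting with $R$. This is the relation on
diagrams that corresponds to equivariant isotopy of links \cite[Section 2]{Pol}.

\subsection{Group actions on $\br{D}$}
Below, $h$ and $k$ denote diffeomorphisms of $\R^2$ isotopic to the identity. We let $h$ act on
foams by $h\times\id_{[0,1]}$. For a web $W$, choose an isotopy $h_u$ from $h_0=\id$ to $h_1=h$, and
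let
\[\gamma_h=\{(h_u(x),u): x\in W,\ u\in[0,1]\}\colon W\to hW\]
be its trace. This is a foam of degree zero.

\begin{lemma}\label{lem:trace}
The morphism $\gamma_h$ of $\SFoam$ does not depend on the isotopy. For every foam
$E\colon W\to W'$ we have
\[\gamma_h\circ E=(hE)\circ\gamma_h,\qquad\text{and also}\qquad
\gamma_k\circ\gamma_h=\gamma_{kh},\quad\gamma_{\id}=\id.\]
\end{lemma}
\begin{proof}
Let $F\colon\emptyset\to W$ be a foam. Then $\gamma_h\circ F$ is the image of $\id_W\circ F$ under
the map $(x,z)\mapsto(h_{\varphi(z)}(x),z)$, where $\varphi(z)=\max(0,2z-1)$. Deform $\varphi$
linearly to the constant function $1$. The top boundary of the foam does not move, and its bottom
boundary is empty. By \ref{F1},
\[\gamma_h\circ F=hF\quad\text{in }\cF(hW).\]
All the assertions now follow from \ref{F2}. For instance,
$\gamma_h\circ E\circ F=h(E\circ F)=(hE)\circ(hF)=(hE)\circ\gamma_h\circ F$.
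\end{proof}
In particular, the trace of a full turn is the identity morphism. The same observation is made in
\cite[proof of Theorem 2.2]{MWW}.

Suppose now that $h$ carries a diagram $D$ to a diagram $D'$, and let $s,s'$ be any sign assignments
for them. The bijection of crossings induces a bijection $I\mapsto hI$ of the cubes. It takes the
vertex $0=(0,\dots,0)$ to $0$, and it satisfies $hD_I=D'_{hI}$ and $h\delta(I,I')=\delta(hI,hI')$.

\begin{proposition}\label{prop:functor}
There is a unique function $t\colon\Cube(D)\to\F_2$ such that
\begin{equation}\label{eq:t}
t(0)=0\quad\text{and}\quad t(I)+t(I')=s(I,I')+s'(hI,hI')\ \text{ for every edge $(I,I')$.}
\end{equation}
The maps $(-1)^{t(I)}\gamma_h\colon D_I\to D'_{hI}$ form a chain map
$h_*\colon\br{D,s}\to\br{D',s'}$. Moreover $(kh)_*=k_*h_*$, and
$\id_*\colon\br{D,s}\to\br{D,s}$ is the identity.
\end{proposition}
\begin{proof}
The right-hand side of the second equation in \eqref{eq:t} adds up to $1+1=0$ around each square.
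So it is a cellular $1$-cocycle on the solid box with vertex set $\Cube(D)$. The box is contractible,
hence $t$ exists and is unique. Lemma~\ref{lem:trace} gives
$\gamma_h\circ\delta(I,I')=\delta(hI,hI')\circ\gamma_h$, and \eqref{eq:t} says that the signs in
$h_*d$ and $dh_*$ agree. If $t_h$ and $t_k$ solve \eqref{eq:t} for $h$ and $k$, then
$I\mapsto t_h(I)+t_k(hI)$ solves it for $kh$. If $h=\id$ and $s=s'$, then $t=0$. The last two claims
follow from this and Lemma~\ref{lem:trace}.
\end{proof}

\begin{definition}
For an $m$-periodic diagram $D$, we let the generator of $\Z_m$ act on $\br{D,s}$ by $\cG=R_*$.
\end{definition}
This is an action, because $\cG^m=(R^m)_*=\id$. It is the action considered in
\cite[Proposition 4.1]{BPY}: its components are the traces of the rotation, with the signs that
make the squares of the chain map commute, normalized to be $+1$ at the vertex $0$. Applying $\cF$
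makes $\cF(\br{D})$ an object of $\Kom(\cSym)[\Z_m]$.

\begin{theorem}\label{thm:main}
Let $D$ and $D'$ be $\Z_m$-equivalent $m$-periodic diagrams, with any sign assignments. There are
equivariant chain maps $\Phi\colon\br{D}\to\br{D'}$ and $\Psi\colon\br{D'}\to\br{D}$ that are mutually
inverse homotopy equivalences in $\Kom(\SFoam)$. The induced map
$\cF(\Phi)\colon\cF(\br{D})\to\cF(\br{D'})$ is a quasi-isomorphism in $\Kom(\cSym)[\Z_m]$.
\end{theorem}
\begin{proof}
The last sentence follows from the preceding one, since $\cF$ is additive. Pairs $(\Phi,\Psi)$ can be
composed, so it is enough to consider one planar isotopy or one move.

Suppose that $h$ commutes with $R$ and carries $D$ to $D'$. By Proposition~\ref{prop:functor}, $h_*$
is an isomorphism with inverse $(h^{-1})_*$, and
\[h_*R_*=(hR)_*=(Rh)_*=R_*h_*.\]
This settles planar isotopies. For $h=\id$ it shows that we may change the sign assignment at will.
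What remains is the next lemma, proved in Subsection~\ref{sub:proof}.
\end{proof}

\begin{lemma}\label{lem:move}
If $D$ and $D'$ differ by one equivariant Reidemeister move, then maps $\Phi,\Psi$ as in
Theorem~\ref{thm:main} exist for some choice of sign assignments.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:move}}\label{sub:proof}
The disk $B_0$ of the move embeds in the annulus $(\R^2\setminus\{0\})/R$. In this annulus, enlarge
it to a disk that contains the model neighborhoods of all the crossings, with boundary transverse to
the quotient diagram. The larger disk lifts to $m$ disjoint disks $B,RB,\dots,R^{m-1}B$, where
$B_0\subset B$. Outside them, $D$ and $D'$ agree with one crossingless diagram $P$, and $RP=P$.
Identifying $R^{j-1}B$ with $B$ by rotation, we have
\[D=P(T,\dots,T),\qquad D'=P(T',\dots,T'),\]
where $T=D\cap B$ and $T'=D'\cap B$ differ by an ordinary Reidemeister move.

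The rotation moves the contents of each disk to the next disk, that is,
$R\,P(E_1,\dots,E_m)=P(E_m,E_1,\dots,E_{m-1})$ for webs or foams $E_j$ in $B$. By
Lemma~\ref{lem:trace} and linearity,
\begin{equation}\label{eq:natural}
\gamma_R\circ P(E_1,\dots,E_m)=P(E_m,E_1,\dots,E_{m-1})\circ\gamma_R
\end{equation}
for all morphisms $E_1,\dots,E_m$ of $\SFoam(B)$.

Order the crossings of $D$ disk by disk, using the order of the crossings of $T$ in each disk. Let
$s$ be the resulting Koszul sign assignment. Writing $A=\br{T}$, we see from \eqref{eq:tensor} that
$\br{D,s}=P(A,\dots,A)$. We treat $D'$ in the same way.

\begin{lemma}\label{lem:cyclic}
On the summand $P(A^{a_1},\dots,A^{a_m})$, the map $\cG$ is equal to
\[(-1)^{a_m(a_1+\dots+a_{m-1})}\gamma_R\colon
P(A^{a_1},\dots,A^{a_m})\to P(A^{a_m},A^{a_1},\dots,A^{a_{m-1}}).\]
\end{lemma}
\begin{proof}
Write a vertex of $\Cube(D)=\Cube(T)^m$ as $I=(I_1,\dots,I_m)$, and put $a_j=|I_j|$. Then
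$RI=(I_m,I_1,\dots,I_{m-1})$. For an edge that changes $I_j$ to $I_j'$ we have
$s(I,I')=s_T(I_j,I'_j)+a_1+\dots+a_{j-1}$. Therefore
\[s(I,I')+s(RI,RI')=
\begin{cases}a_m&\text{if }j<m,\\ a_1+\dots+a_{m-1}&\text{if }j=m.\end{cases}\]
This is the change of $t(I)=a_m(a_1+\dots+a_{m-1})$ when $a_j$ grows by one. Also $t(0)=0$. Hence $t$
is the solution of \eqref{eq:t} for $h=R$.
\end{proof}

By Theorem~\ref{thm:local} there are mutually inverse homotopy equivalences
$f\colon\br{T}\to\br{T'}$ and $f'\colon\br{T'}\to\br{T}$. Set
\[\Phi=P(f,\dots,f),\qquad\Psi=P(f',\dots,f').\]

\smallskip\noindent\textbf{Equivariance.}
Let $f^a$ be the component of $f$ in homological degree $a$. The sign
$\epsilon=(-1)^{a_m(a_1+\dots+a_{m-1})}$ of Lemma~\ref{lem:cyclic} depends only on the degrees
$a_j$, which $f$ preserves. So on the summand $P(A^{a_1},\dots,A^{a_m})$, formula
\eqref{eq:natural} gives
\[\cG\circ\Phi=\epsilon\,\gamma_R\circ P(f^{a_1},\dots,f^{a_m})
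=\epsilon\,P(f^{a_m},f^{a_1},\dots,f^{a_{m-1}})\circ\gamma_R=\Phi\circ\cG.\]
The same computation applies to $\Psi$.

\smallskip\noindent\textbf{Homotopy equivalence.}
This is the usual argument for tensor products. Put $e=f'f$ and write $e-\id=d\eta+\eta d$. On
$P(A^{a_1},\dots,A^{a_m})$ define
\[H=\sum_{j=1}^m(-1)^{a_1+\dots+a_{j-1}}P(e,\dots,e,\eta,\id,\dots,\id),\]
with $\eta$ in the $j$-th place. In $dH+Hd$, the terms with $d$ and $\eta$ in different places cancel
in pairs. What is left is the telescoping sum
\[\sum_{j=1}^mP(e,\dots,e,e-\id,\id,\dots,\id)=P(e,\dots,e)-\id=\Psi\Phi-\id.\]
Exchanging $f$ and $f'$ shows that $\Phi\Psi$ is homotopic to the identity as well. This proves
Lemma~\ref{lem:move}, and with it Theorem~\ref{thm:main}.\qed

\subsection{Equivariant $\sln$-homology}
Homotopy equivalences survive any change of coefficients, so Theorem~\ref{thm:main} has the following
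consequence.

\begin{corollary}
For every $\SN$-module $M$, the cohomology of $\cF(\br{D})\otimes_{\SN}M$ is an $\SN[\Z_m]$-module
whose isomorphism class depends only on the $\Z_m$-equivalence class of $D$.
\end{corollary}
Taking $M=\C$, with the $N$ variables set to zero or to distinct complex numbers, we obtain the
actions on Khovanov--Rozansky homology and on Lee--Gornik homology.

\begin{remark}
For $\Bbbk=\C$ the homotopies in Theorem~\ref{thm:main} can be made equivariant too: replace a
homotopy $H$ by $\frac1m\sum_{j=0}^{m-1}\cG^jH\cG^{-j}$. For $\Bbbk=\Z$ the theorem makes no such
claim, and it would not follow formally. Indeed, the complex $\Z\xrightarrow{1}\Z$ in degrees $0,1$ is
contractible. Its tensor square, with the generator $g\in\Z_2$ exchanging the factors, begins with the
map $\Z\to\Z[\Z_2]$, $1\mapsto1+g$, which has no equivariant left inverse. See also the example of a
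$2$-periodic unknot diagram in \cite[Section 3.1]{Pol}.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BN} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms},
Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem{BPY} M.~Borodzik, W.~Politarczyk and R.~Yozgyur,
\emph{Khovanov-Rozansky $\mathfrak{sl}_N$-homology for periodic links}, arXiv:2209.11948.

\bibitem{Chbili} N.~Chbili, \emph{Equivariant Khovanov homology associated with symmetric links},
arXiv:math/0702359.

\bibitem{ETW} M.~Ehrig, D.~Tubbenhauer and P.~Wedrich,
\emph{Functoriality of colored link homologies},
Proc. Lond. Math. Soc. \textbf{117} (2018), 996--1040; arXiv:1703.06691.

\bibitem{KR} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology},
Fund. Math. \textbf{199} (2008), 1--91.

\bibitem{MWW} K.~Morrison, K.~Walker and P.~Wedrich,
\emph{Invariants of surfaces in smooth $4$-manifolds from link homology}, arXiv:2401.06600.

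\bibitem{Pol} W.~Politarczyk, \emph{Equivariant Khovanov homology of periodic links},
Michigan Math. J. \textbf{68} (2019), 859--889. Numbering as in arXiv:1504.00376.

\bibitem{QR} H.~Queffelec and D.~E.~V.~Rose, \emph{The $\mathfrak{sl}_n$ foam $2$-category: a
combinatorial formulation of Khovanov--Rozansky homology via categorical skew Howe duality},
Adv. Math. \textbf{302} (2016), 1251--1339.

\bibitem{RW} L.-H.~Robert and E.~Wagner, \emph{A closed formula for the evaluation of foams},
Quantum Topol. \textbf{11} (2020), 411--487; arXiv:1702.04140.

\bibitem{Wang} J.~Wang, \emph{Colored $\mathfrak{sl}(N)$ homology and $SU(N)$ representations},
arXiv:2211.08409.
\end{thebibliography}
\end{document}
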